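# Local knot exteriors and irreducible Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Rieck proved that a strongly irreducible Heegaard surface $\Sigma$ meets a knot exterior $X$ lying in a ball only in meridional annuli, provided the curves of intersection are essential. We extend this to all irreducible splittings. The intersection is always planar and meridional, and $-\chi(\Sigma\cap X)\le 2\omega(\Sigma)$, where $\omega(\Sigma)$ measures weak reducibility and vanishes in the strongly irreducible case. The bound is sharp for every value of $\omega$, and it also holds for link exteriors. For closed manifolds we prove the converse of the Kobayashi–Rieck theorem. For an arbitrary splitting, we show that the largest genus of the intersection of $\Sigma$ with a ball is the number of times $\Sigma$ can be destabilized.

## 1. Introduction

Throughout, $M$ is a compact, connected, oriented, irreducible 3-manifold other than $S^3$ or $B^3$, and $M=H_1\cup_\Sigma H_2$ is a Heegaard splitting of genus $g$ into compression bodies. The splitting is *irreducible* if no essential curve of $\Sigma$ bounds discs on both sides. It is *strongly irreducible* if every compressing disc in $H_1$ meets every compressing disc in $H_2$. For irreducible splittings, the irreducibility of $M$ is automatic by Haken's lemma.

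A compact set is *local* if it lies in the interior of a ball in $M$. A *local knot exterior* is a submanifold $X\subset\operatorname{int}M$, homeomorphic to the exterior of a non-trivial knot in $S^3$, whose meridian bounds a disc $D$ outside $X$. It is local because $N(X\cup D)$ is a ball. A 3-submanifold $X$ *meets $\Sigma$ essentially* if $\partial X$ meets $\Sigma$ transversely in a non-empty family of curves that are essential in both surfaces.

### Previous results

**Theorem (Kobayashi–Rieck [KR]).** *Suppose $\Sigma$ is strongly irreducible and a local knot exterior $X$ meets $\Sigma$ essentially. Then:*

- **(KR1)** *some component of $\Sigma$ cut along $\partial X$ is an annulus that is boundary parallel in $X$ or in $\overline{M\setminus X}$;*
- **(KR2)** *every component of $\Sigma\cap X$ is an annulus with meridional boundary.*

There are related theorems for balls and solid tori (Scharlemann [S1], Moriah–Rubinstein [MR]), for handlebodies (Jones–Scharlemann [JS]), and for spines meeting a ball (Johnson [Jo]). All of them assume strong irreducibility.

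For splittings that are merely irreducible, the basic local result is Frohman's lemma [F]: no cycle of a spine is local. I know of no earlier extension of the Kobayashi–Rieck theorem to this class, which contains every minimal genus splitting.

### New results

Let $\omega(\Sigma)$ be the largest $k$ for which there are $2k$ disjoint compressing discs, $k$ in $H_1$ and $k$ in $H_2$, whose boundaries cut $\Sigma$ into non-planar pieces. If $\Sigma$ is strongly irreducible, then $\omega(\Sigma)=0$. Surgery along such discs creates no spheres, so $2-2g+4k\le0$. Thus $2\omega(\Sigma)\le g-1$.

**Theorem A.** *Let $\Sigma$ be irreducible. Let $X$ be a compact, connected, local 3-submanifold that is bounded by tori and meets $\Sigma$ essentially. Then every component of $\Sigma\cap X$ is planar, and*
$$-\chi(\Sigma\cap X)\le 2\omega(\Sigma)\le g-1 .$$
*If $X$ is a local knot exterior, then every curve of $\Sigma\cap\partial X$ is a meridian, and all but at most $\omega(\Sigma)$ components of $\Sigma\cap X$ are annuli.*

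The case $\omega=0$ contains (KR2). The next theorem shows that the bound and the hypothesis on $\Sigma$ are optimal. It also shows that, in a closed manifold, (KR1) extends to no further splitting.

**Theorem B.**

1. *For every $k\ge1$ there is a closed $M$ with a minimal genus Heegaard surface $\Sigma$, with $g=2k+1$ and $\omega(\Sigma)=k$, that has the following property. The exterior of every non-trivial knot embeds as a local knot exterior meeting $\Sigma$ essentially in a $(2k+2)$-holed sphere. Both inequalities of Theorem A are then equalities.*
2. *$\Sigma$ is irreducible if and only if $\Sigma\cap\partial X$ is meridional for every local knot exterior $X$ that meets $\Sigma$ essentially.*
3. *If $M$ is closed, the following are equivalent: $\Sigma$ is strongly irreducible; (KR1) holds for all such $X$; (KR2) holds for all such $X$.*

The last theorem makes no assumption on $\Sigma$. Let $s(\Sigma)$ be the largest $s$ such that $\Sigma$ is an $s$-fold stabilization of a Heegaard surface. The genus of a disconnected surface means the sum of the genera of its components.

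**Theorem C.** *Let $\Sigma$ be any Heegaard surface of $M$.*

1. *The maximum genus of $\Sigma\cap B$, over all balls $B$ with $\partial B$ transverse to $\Sigma$, equals $s(\Sigma)$.*
2. *A knot type is represented by a local curve on $\Sigma$ if and only if it lies on the genus $s(\Sigma)$ Heegaard surface of $S^3$.*

### Sources of the methods

We use the principle that $\Sigma$ remains an amalgamation along the surfaces obtained from it by successive compressions. This is the idea behind Scharlemann's Heegaard split chamber complexes [S2], and we prove the version we need.

Lemma 3.2 adapts the classical proof of Haken's lemma [H, Ja, CG] so that it also controls a family of annuli. Lemmas 5.1 and 5.2 turn Frohman's lemma into an Euler characteristic inequality; compare also [JS, Lemma 1.4]. The case $s=0$ of Theorem C(2) is closely related to the Haken lemma for bridge surfaces [D].

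## 2. Preliminaries

Every sphere $S\subset \operatorname{int}M$ bounds exactly one ball, which we denote by $B(S)$. When we do *surgery* on a surface $G$ along a disc $\Delta$ with $\Delta\cap G=\partial\Delta$, we allow $\partial\Delta$ to be inessential.

**Lemma 2.1.**

1. *Suppose surgery on a sphere $S$ along $\Delta$ gives spheres $S'$ and $S''$. If $\Delta\subset B(S)$, then $\Delta$ cuts $B(S)$ into $B(S')$ and $B(S'')$. Otherwise, after relabelling, $B(S')=B(S)\cup N(\Delta)\cup B(S'')$, and these three sets have disjoint interiors.*
2. *If $Z$ is connected and local, and $\Delta$ is a disc with $\Delta\cap Z=\partial\Delta$, then $Z\cup N(\Delta)$ is local.*
3. *The knot type of a local knot does not depend on the ball containing it.*

*Proof.* (1) The first case is clear. In the second, $B(S)\cup N(\Delta)\cong S^2\times I$. Since $M\ne S^3$, one of $B(S')$ and $B(S'')$ contains this product.

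(2) Take a ball containing $Z$ in its interior. Surger its boundary along an innermost subdisc of $\Delta$. By (1), one of the resulting balls contains $Z$. Repeat until the boundary misses $\Delta$.

(3) Given two such balls, surger the boundary of the first along innermost discs of the boundary of the second. Each step replaces the first ball by a smaller or larger ball containing the knot. At the end the two balls are nested. Nested balls give the same knot type. ∎

A *spine* of a compression body $U$ is a graph $\Gamma$ such that $U$ is a regular neighbourhood of $\partial_-U\cup\Gamma$. Compression bodies are irreducible, their negative boundary is incompressible, and cutting them along discs gives compression bodies or balls. We use four further standard facts.

**(W)** (Waldhausen [W].) Call a ball a *bubble* if its boundary meets $\Sigma$ in one circle. Suppose a bubble contains a part of $\Sigma$ of genus $h$. That part caps off to a Heegaard surface of $S^3$. Replacing it by a disc gives a Heegaard surface of $M$ whose $h$-fold stabilization is $\Sigma$. In particular, $\Sigma$ is irreducible if and only if $s(\Sigma)=0$.

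**(H)** (Haken [H], Casson–Gordon [CG].) A reducible Heegaard split manifold without sphere boundary components contains a sphere that bounds no ball and meets the Heegaard surface in one circle.

**(C1)** (See [BO, CG].) Let $R$ be a properly embedded orientable incompressible surface in a compression body $U$, with no boundary compression to $\partial_+U$. Then each component of $R$ is a disc, is a spanning annulus, or is disjoint from $\partial_+U$.

**(C2)** Let $R\subset U$ be a disjoint union of discs with boundary in $\partial_+U$ and of incompressible annuli, each having at least one boundary circle in $\partial_-U$. Then some spine misses the annuli and meets each disc at most once.

To obtain (C2), extend the discs to a system that cuts $U$ into balls and $\partial_-U\times I$. Innermost circle and outermost arc arguments let us choose this system disjoint from the annuli. In the product, the annuli are vertical or parallel into $\partial_-U$. Take the graph dual to the system, with its vertical edges chosen to miss the annuli.

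## 3. Bases

A *base* for $\Sigma$ is a pair $(G,\tau)$ in $\operatorname{int}M$ with the following properties.

- $G$ is a non-empty closed surface with no sphere components. The closures of the components of $M\setminus G$ are called *chambers*. They are coloured $1$ or $2$, with different colours on the two sides of $G$.
- $\tau$ is a finite union of disjoint arcs that meet $G$ exactly in their endpoints.
- The surface $G^\tau$ obtained by tubing $G$ along $\tau$ is isotopic to $\Sigma$.

For example, $(\Sigma,\emptyset)$ is a base.

An arc has *colour $i$* if it lies in a chamber of colour $3-i$. Let $t_i$ be the number of arcs of colour $i$. The meridian discs of tubes of different colours lie on opposite sides of $G^\tau$. Since $G$ contains no spheres, their boundaries cut $G^\tau$ into non-planar pieces. Hence
$$\min(t_1,t_2)\le\omega(\Sigma).\tag{3.1}$$

For a chamber $C$, let $W$ be a regular neighbourhood of $(G\cup\tau)\cap C$ in $C$, and let $V=\overline{C\setminus W}$. Then $V$ is a copy of a component of one side of $G^\tau$ cut along discs, so it is a compression body. In particular $V\cap W$ is connected. Thus $C=W\cup V$ is a Heegaard splitting with $\partial_-W=G\cap C$. The surface $G^\tau$ is the amalgamation of these splittings.

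Amalgamation is well defined up to isotopy, independently of the handle structures on the compression bodies [L, Proposition 3.1]. We may therefore *re-choose the arcs* in $C$: isotope the splitting of $C$ and replace $\tau\cap C$ by any spine of $W$. Edge slides in a small neighbourhood of this spine turn it back into arcs.

This operation gives another base with the same $G$, and Euler characteristic shows that $t_1$ and $t_2$ are unchanged. Endpoints on $G$ are always put in general position.

**Lemma 3.1.** *Suppose a chamber of a base is reducible. After re-choosing its spine, the tubed surface has a bubble whose boundary misses $G$ and which contains a non-empty union $G_0$ of components of $G$. The genus of the bubble is at least that of $G_0$. If $G\setminus G_0\neq\emptyset$, then $G\setminus G_0$ underlies a base for the surface obtained by removing the bubble.*

*In particular, if $\Sigma$ is irreducible, then every chamber of every base is irreducible.*

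*Proof.* By (H), the chamber $C$ contains a sphere $S$ that bounds no ball in $C$ and meets $W$ in one disc. By (C2), some spine of $W$ meets $S$ at most once. It meets $S$ exactly once, because $V$ is irreducible.

So $B(S)$ is a bubble for the tubed surface. It is not contained in $C$, so $G_0=G\cap B(S)$ is non-empty. The tubed surface contains $G_0$ minus small discs, which gives the genus bound. Removing the bubble leaves $G\setminus G_0$ tubed along the part of the graph outside $B(S)$. ∎

**Lemma 3.2.** *Let $C$ be an irreducible chamber. Let $F\subset C$ be a properly embedded disjoint union of discs and incompressible annuli, with $\partial F$ consisting of essential curves of $G$. If $\tau$ misses the annuli, then the arcs in $C$ can be re-chosen to miss all of $F$.*

*Proof.* Write $C=W\cup_PV$. Allowing isotopies of $P$, choose a spine of $W$ that misses the annuli and meets $F$ transversely in the least possible number $n$ of points. Suppose $n>0$.

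Take $W$ thin, so that $F\cap W$ consists of a collar of $\partial F$ and $n$ discs. We now fix $P$ and move $F$ by isotopies fixed on $\partial C$.

For $U=V$ or $W$, we *simplify $F$ in $U$* in two stages.

First, suppose $F\cap U$ has a compressing disc. Its boundary bounds a disc in $F$. Since $C$ is irreducible, an isotopy replaces the latter disc by the former. One component of $F\cap U$ loses boundary circles on $P$, and some other components may disappear. Repeat until $F\cap U$ is incompressible.

Second, perform boundary compressions of $F\cap U$ to $P$, by isotopy of $F$, for as long as possible. Each cuts $F\cap U$ along an essential arc and preserves incompressibility. When the process stops, (C1) applies.

We need the following count.

> $(*)$ A non-disc component $R$ of $F\cap U$ with $f\ge1$ boundary circles on $P$ gives rise to at most $f-1$ discs.

This follows by induction on the number of moves. A compression, or a cut along an arc joining different boundary circles, leaves $R$ connected and lowers $f$. If the result is a disc, its boundary lies on $P$, so $f\ge2$. Any other cut separates the planar surface $R$ into two non-discs with $f'+f''=f+1$, and then $(f'-1)+(f''-1)=f-1$.

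Simplify $F$ in $V$. Each annulus of $F$ initially meets $V$ in an annulus, so it now meets $V$ in at most one disc. A disc $\delta$ of $F$ that met the spine $n_\delta$ times now meets $V$ in at most $\max(1,n_\delta)$ discs.

Since $F\cap V$ now consists of discs, each component of $F$ meets $W$ in a connected non-disc surface. Simplify $F$ in $W$. By $(*)$, the annuli of $F$ give no discs in $W$, and $\delta$ gives at most $\max(1,n_\delta)-1$ discs.

Thus $F\cap W$ has fewer than $n$ disc components, and none of them lies in an annulus of $F$. By (C1), its other components are incompressible annuli that meet $\partial_-W$. Now (C2) gives a spine that contradicts the minimality of $n$. ∎

**Lemma 3.3.** *Let $C$ be an irreducible chamber of colour $i$. Let $\delta\subset C$ be a compressing disc for a component $G_0$ of $G$, with $\delta\cap\tau=\emptyset$.*

1. *Suppose $G_0$ has genus at least $2$. Compressing $G$ along $\delta$ and adding the dual arc to $\tau$ gives a base. The number $t_i$ increases by one and $t_{3-i}$ is unchanged.*
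2. *Suppose $G_0$ is a torus. Then $C$ is a solid torus. If $C$ contains $h$ arcs, deleting them gives a Heegaard surface $\Sigma'$ whose $h$-fold stabilization is $\Sigma$. If $G\ne G_0$, then $G\setminus G_0$ underlies a base for $\Sigma'$, with arcs in a small neighbourhood of $\tau\cup C$. When $h=0$, this base has the same $t_1$ and $t_2$.*

*Proof.* (1) Tubing along the dual arc undoes the compression, and the compression creates no sphere.

(2) An irreducible manifold with a compressible torus boundary component is a solid torus. The $h$ arcs lie in the ball obtained by cutting $C$ along $\delta$.

Choose a disc $E\subset G_0\setminus N(\delta)$ containing their endpoints and no other endpoints. Push the boundary of the ball slightly outward along $E$ and slightly inward elsewhere. The result is a bubble of genus $h$, so (W) gives the assertion about $\Sigma'$.

After deleting these arcs, regard $C$ as a neighbourhood of its core. Extend to that core the arcs that end on $G_0$. Then $\Sigma'$ is $G\setminus G_0$ tubed along a graph. Every component of this graph meets $G\setminus G_0$, because $\Sigma'$ is connected, so edge slides turn the graph into arcs.

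This last operation leaves the remaining arcs of colour $3-i$ untouched. Since $\chi(G\setminus G_0)=\chi(G)$, it also preserves the number of arcs of colour $i$. ∎

## 4. Sequences of surgeries

### Proof of Theorem C

Write $s=s(\Sigma)$. Then $\Sigma$ is a connected sum with the genus $s$ splitting of $S^3$, so it has a bubble of genus $s$. If a knot lies on that summand, we can form the connected sum away from the knot. This proves one direction of each assertion.

Conversely, let $B$ be a ball with $\partial B$ transverse to $\Sigma$. Surgery along successive innermost discs of $\partial B$ gives surfaces $\Sigma=G_0,G_1,\dots,G_n$ with $G_n\cap\partial B=\emptyset$. The surface $G_n\cap B$ is $\Sigma\cap B$ with its boundary capped off.

We inductively call each component of $G_j$ *live* or *dead*, and find Heegaard surfaces $\Sigma_j$, so that:

- $\Sigma$ is an $s_j$-fold stabilization of $\Sigma_j$, and the dead components have total genus at most $s_j$;
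- the union of the live components is empty, or it underlies a base for $\Sigma_j$ with irreducible chambers.

Initially $\Sigma$ is live. Consider the next surgery, along a disc $\delta$.

- If $\partial\delta$ lies on a dead component, declare the resulting components dead. Their total genus does not increase.
- If $\partial\delta$ is inessential on a live component, declare the new sphere dead. The live surface changes by an isotopy, because its chambers are irreducible.
- Otherwise, use Lemma 3.2 to move the arcs off $\delta$, and apply Lemma 3.3. In the torus case, declare the new sphere dead and pass to $\Sigma'$.

After the surgery, as long as some chamber of the live surface is reducible, apply Lemma 3.1. Remove the bubble and declare the live components inside it dead. Their total genus is at most the number of destabilizations performed. This completes the induction.

No live component of $G_n$ lies in $B$, since $\partial B$ would then be a reducing sphere in a chamber. Hence $\Sigma\cap B$ has genus at most $s_n\le s$. This proves (1).

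For (2), a curve $J\subset\Sigma\cap\operatorname{int}B$ persists on every $G_j$, and its component eventually dies. If that component dies as a sphere, then $J$ is trivial. Otherwise $J$ lies on a tubed surface inside a bubble of genus at most $s$, since the ends of the tubes can be taken to miss $J$. By (W) and Lemma 2.1(3), its knot type lies on a Heegaard surface of $S^3$ of genus at most $s$. Stabilizing away from the knot makes the genus equal to $s$. ∎

**From here to the end of Section 6, $\Sigma$ is irreducible.** By Theorem C, every local subsurface of $\Sigma$ is planar and every local curve on $\Sigma$ is unknotted.

Suppose $G$ is obtained from $\Sigma$ by a sequence of surgeries. Give $H_i$ colour $i$, and at each surgery change the colour of a neighbourhood of the surgery disc. A surgery has *colour $i$* if its disc lies in colour $i$ just before the surgery. A sphere component $S$ has *colour $i$* if colour $i$ lies immediately inside $B(S)$.

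**Lemma 4.1.** *Suppose there are $n_i$ surgeries of colour $i$, and $G$ has $\sigma_i$ sphere components of colour $i$. Then*
$$\min(n_1-\sigma_1,\ n_2-\sigma_2)\le\omega(\Sigma).$$

*Proof.* Let $G^\circ$ be the union of the non-sphere components. We show inductively that, as long as $G^\circ\ne\emptyset$, it underlies a base for $\Sigma$ with $t_i=n_i-\sigma_i$. The chambers of this base are irreducible by Lemma 3.1, so the balls bounded by the sphere components miss $G^\circ$.

Consider a surgery of colour $i$ along $\delta$. There are four cases.

1. The curve $\partial\delta$ lies on a sphere. By Lemma 2.1(1), either a sphere of colour $i$ becomes two of colour $i$, or a sphere of colour $3-i$ becomes one of each colour.
2. The curve $\partial\delta$ is inessential on $G^\circ$. Then $G^\circ$ changes by an isotopy, and a sphere of colour $i$ appears.
3. The curve $\partial\delta$ is essential on a component of genus at least $2$. No sphere appears. By Lemmas 3.2 and 3.3(1), $t_i$ increases by one.
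4. The curve $\partial\delta$ is essential on a torus. Lemmas 3.2 and 3.3(2) apply, with $h=0$ because $\Sigma$ is irreducible. The torus becomes a sphere of colour $i$, and $t_1,t_2$ are unchanged.

In cases 1, 2 and 4, both $n_i$ and $\sigma_i$ increase by one. This completes the induction. If $G^\circ$ stays non-empty, (3.1) finishes the proof.

Otherwise $G^\circ$ disappears in case 4. Just before this, its only chamber of colour $i$ is a solid torus containing no arcs, so $n_{3-i}-\sigma_{3-i}=0$. All later surgeries fall under case 1 and preserve this equality. ∎

## 5. An Euler characteristic inequality

**Lemma 5.1.** *No local simple closed curve $\gamma\subset\operatorname{int}H_i$ meets a properly embedded disc $(E,\partial E)\subset(H_i,\Sigma)$ transversely in exactly one point.*

*Proof.* Suppose $\gamma$ does. An ambient isotopy fixing $\gamma$ shrinks $E$ towards $\gamma\cap E$. Hence some ball $B$, with boundary transverse to $\Sigma$, contains $\gamma\cup E$ in its interior.

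Since $\Sigma\cap B$ is planar, $\partial E$ is homologous in $\Sigma\cap B$ to a union of curves in $\partial B$. So $\partial E$ is null-homologous in $B\setminus\gamma$. But its linking number with $\gamma$ is $\pm1$, a contradiction. ∎

**Lemma 5.2.** *Let $F\subset H_i$ be a properly embedded disjoint union of discs and $a$ annuli, with $\partial F\subset\Sigma$. Call the closures of the components of $H_i\setminus F$ pieces, and assume that the two sides of each component of $F$ lie in different pieces. Then every set $\mathcal L$ of local pieces satisfies*
$$\sum_{Z\in\mathcal L}\bigl(1-\chi(Z)\bigr)\le a .$$

*Proof.* We use induction on $a$. If $a=0$, each local piece is a handlebody. If its genus were positive, it would contain a meridian disc disjoint from $F$ and a curve meeting that disc once. This contradicts Lemma 5.1. So each local piece is a ball and the sum is zero.

If $a>0$, then by (C1) there is a disc $\Delta$ that compresses $F$ or boundary compresses it to $\Sigma$. It meets an annulus $A\subset F$. Let $Z$ be the piece containing $\Delta$, and let $Z'$ be the piece on the other side of $A$.

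Performing the compression or boundary compression leaves $a-1$ annuli. It cuts $Z$ along $\Delta$ and replaces $Z'$ by $Z'\cup N(\Delta)$. The hypothesis on sides is preserved.

Replace each member of $\mathcal L$ by the piece or pieces it becomes. It suffices to show that these are local and that the sum drops by at most one.

*Boundary compression.* The piece $Z'\cup N(\Delta)$ is isotopic to $Z'$ in $M$. The curve $\partial\Delta$ meets a core of $A$ once, so $\Delta$ does not separate $Z$. Thus only the term for $Z$ can change, and it drops by one.

*Compression.* If $Z'\in\mathcal L$, then $Z'\cup N(\Delta)$ is local by Lemma 2.1(2), and its term drops by one.

If $Z\in\mathcal L$, then $\Delta$ separates $Z$. Otherwise a curve in $\operatorname{int}Z$ would meet exactly once the disc formed by $\Delta$ and half of $A$, contrary to Lemma 5.1. The two resulting local pieces $Z_1,Z_2$ satisfy $\chi(Z_1)+\chi(Z_2)=\chi(Z)+1$, so their total contribution is still $1-\chi(Z)$. ∎

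**Proposition 5.3.** *Let $\mathcal S$ be a finite union of disjoint spheres meeting $\Sigma$ transversely in curves essential in $\Sigma$. Suppose every component of $\mathcal S\cap H_1$ and $\mathcal S\cap H_2$ is a disc or an annulus. Let $\mathcal B$ be the union of the balls bounded by these spheres. Then*
$$-\chi(\Sigma\cap\mathcal B)\le2\omega(\Sigma).$$

*Proof.* Suppose $\mathcal S\cap H_i$ consists of $a_i$ annuli and $d_i$ discs. Each sphere $S$ of $\mathcal S$ contains exactly two of the discs. Call one its top and the other its bottom, and let $e_i$ be the number of bottom discs in $H_i$.

Number the circles of $S\cap\Sigma$ as $c_1,\dots,c_m$, starting from the top. Let $E_j\subset S$ be the disc bounded by $c_j$ that contains the top. Take a bicollar $S\times[-1,1]$ in which $\Sigma$ is vertical, and choose $1>\epsilon_1>\dots>\epsilon_m>0$.

For $j=1,\dots,m$, surger by replacing $c_j\times[-\epsilon_j,\epsilon_j]$ with $E_j\times\{\pm\epsilon_j\}$. Do this for every sphere, and call the result $G$.

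The $j$th surgery has the colour of the component of $S\setminus\Sigma$ just above $c_j$. In the notation of Lemma 4.1,
$$n_i=a_i+d_i-e_i .$$

Call the closures of the components of $M\setminus(\Sigma\cup\mathcal S)$ *pieces*, and those of $M\setminus(G\cup\mathcal S)$ *regions*. Each component of $(S\times(0,1])\setminus G$ meets $S\times\{1\}$ in exactly one component of $(S\setminus\Sigma)\times\{1\}$. The same holds on the negative side. So there is a colour-preserving bijection between pieces and regions, and each piece is isotopic into its region.

Every sphere component $S'$ of $G\cup\mathcal S$ determines the region immediately inside $B(S')$. Distinct spheres determine distinct regions. Let $\mathcal L_i$ be the set of pieces of colour $i$ that correspond to these regions. These pieces are local.

After the surgeries, each sphere of $\mathcal S$ lies in the colour of its bottom disc. Thus $|\mathcal L_i|=\sigma_i+e_i$, and
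$$n_i-\sigma_i=a_i+d_i-|\mathcal L_i|.\tag{5.1}$$

Since $\Sigma\cap\mathcal B$ is planar, all components of $G$ in $\mathcal B$ are spheres. Each region in $\mathcal B$ therefore lies immediately inside the smallest ball $B(S')$ that contains it. So $\mathcal L_i$ includes every piece of colour $i$ in $\mathcal B$.

Now consider the boundaries of the pieces in $\mathcal L_i$. Each component of $\Sigma$ cut along $\mathcal S$ has non-positive Euler characteristic and occurs in them at most once. Those in $\mathcal B$ all occur. Each disc of $\mathcal S\cap H_i$ occurs at most twice, and annuli contribute zero. Hence
$$2\sum_{Z\in\mathcal L_i}\chi(Z)=\sum_{Z\in\mathcal L_i}\chi(\partial Z)\le\chi(\Sigma\cap\mathcal B)+2d_i.\tag{5.2}$$

Combining (5.1), Lemma 5.2 and (5.2) gives
$$n_i-\sigma_i\ \ge\ d_i-\sum_{Z\in\mathcal L_i}\chi(Z)\ \ge\ -\tfrac12\chi(\Sigma\cap\mathcal B)$$
for both $i=1$ and $i=2$. Lemma 4.1 completes the proof. ∎

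## 6. Proof of Theorem A

Planarity follows from Theorem C. We prove the inequality by reducing it to Proposition 5.3.

Call a triple $(G,\tau,Y)$ *good* if $(G,\tau)$ is a base for $\Sigma$, the 3-submanifold $Y$ is compact, connected, local and bounded by tori, and:

1. every component of $\partial Y$ meets $G$, transversely and in curves essential in both surfaces;
2. $\tau\cap\partial Y=\emptyset$;
3. $\chi(G\cap Y)\le\chi(\Sigma\cap X)$.

By (1), $G$ cuts $\partial Y$ into annuli. Also, each component of $G$ cut along $\partial Y$ has non-positive Euler characteristic. Adding such components to $G\cap Y$ therefore preserves (3).

Good triples exist. Choose a ball containing $X$. If a torus of $\partial X$ misses $\Sigma$, then the submanifold it bounds in that ball also misses $\Sigma$, because $\Sigma$ is connected and not local. This submanifold cannot contain $X$, so we add it to $X$. Doing this for all such tori gives a good triple $(\Sigma,\emptyset,Y)$.

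Choose a good triple minimizing $(|\partial Y|,-\chi(G),|G|)$ lexicographically, where $|\cdot|$ counts components. Recall that all chambers are irreducible.

**Step 1. Some annulus of $\partial Y$ is compressible in its chamber.**

Suppose not. Choose a ball $B$ containing $Y$ in its interior, with $|\partial B\cap G|$ minimal. This number is positive, because $B$ meets $G$ and the chambers are irreducible. Let $\delta\subset\partial B$ be an innermost disc, and let $C$ be its chamber.

If $\partial\delta$ bounded a disc $\delta'\subset G$, then $\delta'$ would miss $Y$ by (1). The ball in $C$ bounded by $\delta\cup\delta'$ would also miss $Y$, since $Y$ is connected and meets $G$. An isotopy across this ball would reduce $|\partial B\cap G|$.

So $\delta$ is a compressing disc for $G$, disjoint from $Y$. By Lemma 3.2, applied to $\delta\cup(\partial Y\cap C)$, we can re-choose $\tau$ to miss $\delta\cup\partial Y$.

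Suppose first that $\partial\delta$ lies on a component of genus at least $2$. Lemma 3.3(1) gives a base $(G',\tau')$ with $G'\cap Y=G\cap Y$ and $\tau'\cap\partial Y=\emptyset$.

We claim that the curves $G'\cap\partial Y$ are essential in $G'$. Otherwise an innermost one bounds a disc $E\subset G'$. If $C$ has colour $i$, then the colour $i$ side of $G'$ is contained in the colour $i$ side of $G$. Push $E$ slightly to that side, keeping its boundary in $\partial Y$. This compresses an annulus of $\partial Y$ in a chamber of $G$, contrary to assumption. So $(G',\tau',Y)$ is good, contradicting minimality.

Suppose instead that $\partial\delta$ lies on a torus. Then $C$ is a solid torus. Any curve of $\partial Y\cap\partial C$ is essential and disjoint from $\partial\delta$, so it is a meridian of $C$. Such a curve would make an annulus of $\partial Y\cap C$ compressible.

Hence $\partial Y$ misses $\partial C$. By (1), it follows that $\partial Y$ misses $C$ and that $G\ne\partial C$. Since $\delta$ misses $Y$, we have $C\cap Y=\emptyset$. Lemma 3.3(2), with $h=0$, now gives a good triple with the same $Y$ and $\chi(G)$ but smaller $|G|$. This is again a contradiction.

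**Step 2. Replace $\partial Y$ by a sphere.**

By Step 1 and an innermost circle argument, there is a disc $\Delta$ disjoint from $G$ such that $\Delta\cap\partial Y=\partial\Delta$ is the core of one of the annuli.

If $\Delta$ lies outside $Y$, let $Y^*=Y\cup N(\Delta)$. Otherwise let $Y^*$ be $Y$ cut along $\Delta$. Then $Y^*$ is connected, because $\partial\Delta$ is non-separating on its torus. It is local, by Lemma 2.1(2) in the first case and trivially in the second. Moreover $G\cap Y^*=G\cap Y$, and one boundary torus has become a sphere $S$.

If $B(S)$ did not contain $Y^*$, then $(G,\tau,Y^*\cup B(S))$ would be a good triple with fewer boundary tori. Hence $G\cap Y\subset B(S)$.

**Step 3. Move the arcs off the spheres.**

The surface $G$ cuts $S$ into annuli and two discs. As long as some annulus is compressible in its chamber, compress an annulus along a disc whose interior misses $G$ and all the current spheres. Each compression replaces an annulus by two discs.

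We end with a union $\mathcal S$ of spheres that $G$ cuts into discs and incompressible annuli. The curves $\mathcal S\cap G$ are among the curves $\partial Y\cap G$. By Lemma 2.1(1), the union $\mathcal B$ of the balls bounded by $\mathcal S$ still contains $G\cap Y$.

The remaining annuli lie in $\partial Y$, so they miss $\tau$. Apply Lemma 3.2 in each chamber to arrange that $\tau\cap\mathcal S=\emptyset$.

Now $G^\tau$ meets $\mathcal S$ in the same curves as $G$. These curves are essential in $G^\tau$ because they are essential in $G$. Each tube in $\mathcal B$ lowers the Euler characteristic by two. Proposition 5.3, applied to $G^\tau$, therefore gives
$$-\chi(\Sigma\cap X)\le-\chi(G\cap Y)\le-\chi(G\cap\mathcal B)\le-\chi(G^\tau\cap\mathcal B)\le2\omega(\Sigma).$$

**Step 4. Knot exteriors.**

Let $X$ be a local knot exterior. Cap off the ball $N(X\cup D)$ to obtain $S^3$, in which $X$ is the exterior of a non-trivial knot $K$ with meridian $\partial D$.

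An essential non-meridional curve on $\partial X$ is isotopic to $K$ or is a cable of $K$, so it is knotted. By Theorem C(2), it cannot lie on $\Sigma$. Thus $\Sigma\cap\partial X$ is meridional.

Each component of $\Sigma\cap X$ therefore caps off to a sphere meeting $K$ in a positive even number of points. So it is an annulus or has Euler characteristic at most $-2$. By the inequality, at most $\omega(\Sigma)$ components are not annuli. ∎

## 7. Proof of Theorem B

**Lemma 7.1.** *Let $\Sigma$ be irreducible and let $k\ge1$. Let $D_0,\dots,D_{2k-1}$ be disjoint compressing discs, lying in $H_1$ for even indices and in $H_2$ for odd indices. Suppose a simple closed curve on $\Sigma$ crosses their boundaries once each, in this cyclic order. Then the exterior of every non-trivial knot $K$ embeds as a local knot exterior meeting $\Sigma$ essentially in a $(2k+2)$-holed sphere.*

*Proof.* Take a parallel copy $D_{2k}$ of $D_0$, positioned so that a subarc $\alpha$ of the curve crosses $\partial D_0,\dots,\partial D_{2k}$ once each, in order. A regular neighbourhood $B$ of $\alpha\cup D_0\cup\dots\cup D_{2k}$ is a ball.

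The surface $Q=\Sigma\cap B$ consists of $2k+1$ annuli joined in a row by $2k$ bands. So it is planar, with boundary circles $c_0,\dots,c_{2k+1}$. The circles $c_0$ and $c_{2k+1}$ are parallel to $\partial D_0$ and $\partial D_{2k}$.

For $1\le j\le2k$, the circle $c_j$ cobounds a pair of pants with $\partial D_{j-1}$ and $\partial D_j$. If $c_j$ were inessential, these two curves would be parallel, and $\Sigma$ would be reducible. Hence every $c_j$ is essential in $\Sigma$.

The surface $\partial B\cap H_i$ is a copy of $Q$ surgered along the discs lying in $H_i$. Thus consecutive circles $c_j,c_{j+1}$ cobound annuli of $\partial B$, while $c_0$ and $c_{2k+1}$ bound discs of $\partial B\cap H_1$.

Extend $\alpha$ to $\partial B$ and push it into $H_1$. This gives an unknotted arc in $B$ that misses $\Sigma$ and joins those two discs. Tie $K$ into this arc inside a small ball, and call the result $\kappa$.

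Then $X=\overline{B\setminus N(\kappa)}$ is a local exterior of $K$. We have $\Sigma\cap X=Q$, and every $c_j$ is a meridian. ∎

**Part (1).** Let $N$ be an orientable Seifert fibred space over a disc with $k+1$ exceptional fibres, all of order $2$. There are $k$ vertical annuli cutting $N$ into $k+1$ solid tori. Remove a neighbourhood of a spanning arc of each annulus. What remains is $k+1$ solid tori joined along $k$ discs, which is a handlebody.

Let $M$ be the double of $N$. It is irreducible, since $N$ is irreducible with incompressible boundary. Choose the $k$ arcs in each half so that all endpoints are distinct, and tube the torus $\partial N$ along these $2k$ arcs. Each side of the resulting surface $\Sigma$ is a handlebody with $k$ further 1-handles attached. So $\Sigma$ is a Heegaard surface of genus $2k+1$.

The group $\pi_1M$ surjects onto
$$\langle x_1,\dots,x_{2k+2}\mid x_1^2,\dots,x_{2k+2}^2,\ x_1\cdots x_{2k+2}\rangle,$$
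and hence onto $(\mathbb Z/2)^{2k+1}$. Thus $\Sigma$ has minimal genus, and so it is irreducible.

By (3.1), $\omega(\Sigma)\ge k$. Since $2\omega(\Sigma)\le g-1=2k$, we have $\omega(\Sigma)=k$. Finally, some simple closed curve runs once over each tube, alternating between the two halves. Apply Lemma 7.1 to the meridian discs of the tubes.

**Part (2).** One direction is Theorem A. For the other, suppose $\Sigma$ is reducible. By (W), it is the connected sum of a Heegaard surface of $M$ with the Heegaard torus $T$ of $S^3$.

Let $K\subset T$ be a trefoil, and let $X$ be its exterior. Form the connected sum at a point of $T\cap\operatorname{int}N(K)$, away from some meridian disc of $N(K)$. Then $X$ is a local knot exterior in $M$.

The surface $\Sigma\cap X$ is the essential cabling annulus of the trefoil. Its boundary curves are non-separating in $\Sigma$ and have slope $\pm6$. This proves (2).

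In this example both (KR1) and (KR2) fail. Indeed, the cabling annulus is neither meridional nor boundary parallel, and the rest of $\Sigma$ is connected of genus $g-1\ge1$.

**Part (3).** Strong irreducibility implies both conclusions by [KR]. If $\Sigma$ is reducible, both fail by the preceding example. It remains to treat an irreducible $\Sigma$ with disjoint compressing discs $D_0\subset H_1$ and $D_1\subset H_2$.

Since $M$ is closed, both sides are handlebodies. If $D_0$ separates $H_1$, replace it by a non-separating disc in the part of $H_1$ away from $\partial D_1$. Then do the same for $D_1$. Both boundary curves are now non-separating.

If their union does not separate $\Sigma$, some simple closed curve crosses each of them once. If their union separates, each of the two complementary surfaces is adjacent to both curves, and again such a curve exists.

Lemma 7.1 gives a local knot exterior $X$ meeting $\Sigma$ essentially in a four-holed sphere $Q$. So (KR2) fails.

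If (KR1) held, some annulus component $A$ of $\overline{\Sigma\setminus X}$ would be parallel into $\partial X$. The union of $X$ with the parallelism is isotopic to $X$, so it is local. But it contains the genus one subsurface $Q\cup A$ of $\Sigma$, contradicting Theorem C. So (KR1) fails as well. ∎
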